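# Error Scaling Laws for Nonlinear Optimal Estimation from Relative Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barooah and Hespanha showed that the error variance of the best linear unbiased estimator from relative measurements is linear, logarithmic, or bounded in the distance to the reference, according to whether the measurement graph is one-, two-, or three-dimensional. We prove that these laws govern the best of *all* estimators when the measurement errors are independent with an arbitrary common density. The lower bounds need no smoothness: on every graph of bounded degree, the minimax squared error is at least a constant times the effective resistance. The upper bounds in two and three dimensions need no moments: a nonlinear estimator attains them, at any fixed confidence level, however heavy the tails. We also determine how much singular noise the logarithmic law tolerates on the square lattice. It holds whenever the singular part of the noise has mass below $1/2$, and it can fail for every mass above $1/2$.

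## I. Introduction

In sensor localization and clock synchronization, each node of a network carries an unknown vector, and only differences between neighbors can be observed. An edge $(v,w)$ of a graph $G=(V,E)$ supplies the measurement

$$\zeta_{v,w}=x_v-x_w+\epsilon_{v,w}\in\mathbb R^k. \tag{1}$$

The variable at a reference node $o$ is known, and one asks how accurately $x_u$ can be estimated when $u$ is far from $o$.

Barooah and Hespanha [1] answered this question for the best linear unbiased estimator (BLUE), whose error covariance is an effective resistance [2]. They proved linear, logarithmic, and constant upper bounds for graphs that are *dense* in $\mathbb R$, $\mathbb R^2$, and $\mathbb R^3$, with matching lower bounds for *sparse* graphs.

Their theorem leaves two questions open. The first is whether a nonlinear estimator can beat the lower bounds. Given $n$ repeated measurements with uniform noise, the midrange has squared error of order $n^{-2}$, against $n^{-1}$ for the mean. One might expect a similar gain from the many parallel paths in a planar network. The second is whether the upper bounds survive heavy tails. Under standard Cauchy noise, a linear estimator that is exact on noiseless data has a Cauchy error whose scale is at least the graph distance from $u$ to $o$, however dense the graph is.

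Later lower bounds rest on regular statistical models. They include Cramér–Rao bounds on graphs [3], [4], and minimax bounds in terms of resistance for pairwise comparisons [5] and for additive matrices in a sub-Gaussian setting [6]. Abbe *et al.* [7] showed that angles cannot be synchronized on $\mathbb Z^2$ when the noise density is positive and twice continuously differentiable. None of these results covers uniform noise.

On the constructive side, outliers have been treated by mixture models [8] and by cycle consistency [9]. The path-averaging estimator of [7] handles compact groups on $\mathbb Z^3$, but it relies on random paths with exponential intersection tails, which do not exist in the plane. We know of no earlier logarithmic upper bound in two dimensions that is free of moment conditions.

This paper answers both questions. Nonlinear estimators gain at most a constant factor over the resistance bound, for every noise density and every graph of bounded degree. In graphs that are dense in $\mathbb R^2$ or $\mathbb R^3$, heavy tails cost at most a constant factor.

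The proofs draw on several earlier ideas. The lower bound perturbs the unknowns along the voltage, as in [6], and uses the comparison with erasure channels of Polyanskiy and Wu [10] (see also [11]). Confining the irregular edges to small percolation clusters is a device from Mermin–Wagner arguments for nonsmooth interactions [12]–[14]. The upper bound adapts the cluster counting used for minimum-weight decoding of quantum codes [15], [16] to real-valued data in which every measurement is noisy.

*Organization:* Section II states the problem and the main theorem. Section III constructs the estimator, and Section IV proves the general lower bound. Section V deduces the main theorem. Section VI shows where the conditions on the noise are needed, and Section VII lists open problems. The Appendix contains the technical proofs.

## II. Problem Statement and Main Results

For a function $x$ on the nodes and an edge $e=(v,w)$, write $\nabla_e x=x_v-x_w$, so that (1) reads $\zeta=\nabla x+\epsilon$. The unknown $x$ is an arbitrary element of $(\mathbb R^k)^V$ with $x_o=0$, and $\mathbb P_x$ is the corresponding law of $\zeta$. Paths and the graph distance $d_G$ ignore edge directions. The following assumption is in force throughout.

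**Assumption 1 (measurement network).** The graph $G$ is finite or countable, is connected, has no loops or parallel edges, and has maximum degree $\Delta<\infty$. The errors $\epsilon_e$ are independent, and their laws are known.

In [1] the errors are only required to be uncorrelated. That suffices for linear estimators, but the performance of a nonlinear one depends on the joint law.

We describe the noise by two functions,

$$\kappa(\delta)=\sup_{e}\sup_{\|z\|\le\delta}\mathrm{TV}(\epsilon_e,\epsilon_e+z),\qquad F(s)=\sup_e\mathbb P(\|\epsilon_e\|>s),$$

where TV is the total variation distance between laws. Each half of the main theorem uses one of the following conditions.

- **(C)** Continuity: $\kappa(\delta)\to0$ as $\delta\to0$.
- **(T)** Tightness: $F(s)\to0$ as $s\to\infty$.

Both hold if the errors have a common density of any kind, since translation is continuous in $L^1$. More generally, both hold if the densities lie in a compact subset of $L^1(\mathbb R^k)$.

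An *estimator* $\hat x_u$ is any measurable function of all the measurements. Since variances may be infinite, we fix $\alpha\in(0,1)$ and measure accuracy by the *minimax squared error at level $\alpha$*:

$$\mathcal M_\alpha(u)=\inf\Big\{t^2:\ t>0,\ \ \sup_x\mathbb P_x(\|\hat x_u-x_u\|>t)\le\alpha\ \text{ for some }\hat x_u\Big\}.$$

### A. Graph Denseness and Sparseness

A *drawing* is a map $f:V\to\mathbb R^d$, and $d_f(v,w)=\|f(v)-f(w)\|$. Following [1], we use two classes of graphs.

- $G$ is *sparse in* $\mathbb R^d$ if it has a drawing in which distinct nodes are uniformly separated and edges have bounded length.
- $G$ is *dense in* $\mathbb R^d$ if it has a drawing in which balls containing no node have bounded diameter, and $d_G$ is bounded by an affine function of $d_f$.

The *$h$-fuzz* $G^{(h)}$ joins all pairs of distinct nodes with $d_G\le h$. We write $R_H(v,w)$ for the effective resistance of a graph $H$ with unit resistors, and $R=R_G$. For infinite $H$ it is the infimum over finite connected subgraphs. See [17] for standard facts about resistance. We need two results of [1].

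**Fact 1** ([1, Error Scaling Laws], with $k=1$ and unit variances). For $d=1,2,3$ respectively, $R(u,o)$ is $\Omega(d_f(u,o))$, $\Omega(\log d_f(u,o))$, $\Omega(1)$ if $f$ is a sparse drawing in $\mathbb R^d$. It is $O(d_f(u,o))$, $O(\log d_f(u,o))$, $O(1)$ if $f$ is a dense drawing. The natural drawing of $\mathbb Z^d$ is both sparse and dense.

**Fact 2** ([1, Dense Embedding]). If $f$ is a dense drawing in $\mathbb R^d$, there are positive integers $h,c$ and an injection $\eta:\mathbb Z^d\to V$ that maps lattice edges to edges of $G^{(h)}$, with the following property. For all $u,o\in V$ there are $u',o'\in\mathbb Z^d$ such that

$$d_G(u,\eta(u'))\le c,\qquad d_G(o,\eta(o'))\le c,\qquad \|u'-o'\|_1\le c\,(1+d_f(u,o)).$$

### B. Error Scaling Laws

**Table I.** The minimax squared error $\mathcal M_\alpha(u)$ over all estimators.

| Space | Sparse drawing $f$, noise satisfying (C) | Dense drawing $f$, noise satisfying (T) |
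|---|---|---|
| $\mathbb R$ | $\Omega(d_f(u,o))$ | $O(d_f(u,o))$, provided $\sup_e\mathbb E\lVert\epsilon_e\rVert^2<\infty$ |
| $\mathbb R^2$ | $\Omega(\log d_f(u,o))$ | $O(\log d_f(u,o))$ |
| $\mathbb R^3$ | $\Omega(1)$ | $O(1)$ |

**Theorem 1 (Error Scaling Laws).** *For every $\alpha\in(0,1)$, the minimax squared error obeys Table I. Moreover, under (C) there is $c_0>0$, depending only on $\alpha$, $\Delta$, and $\kappa$, such that*

$$\mathcal M_\alpha(u)\ge c_0\,R(u,o)\qquad\text{for all }u\ne o, \tag{2}$$

*whether or not $G$ is sparse in any dimension.*

Thus, in a graph that is both dense and sparse in $\mathbb R^2$, the optimal error has order $\sqrt{\log(\text{distance})}$ for every noise density. When the covariances are bounded, as in [1], we also obtain a direct comparison with the BLUE error covariance $\Sigma_{u,o}$.

**Corollary 1 (Rate Optimality of the BLUE).** *Suppose that (C) holds and that the errors are centered, with covariances between two positive definite matrices $P_{\min}$ and $P_{\max}$. There is $c_1>0$, depending only on $\Delta$, $\kappa$, and $P_{\max}$, such that for every $u\neq o$, every estimator, and every $a\in\mathbb R^k$,*

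$$\sup_x\mathbb E_x\big[(a^\top(\hat x_u-x_u))^2\big]\ge c_1\,a^\top\Sigma_{u,o}\,a .$$

## III. Redundant Graphs

Sums of measurements around cycles do not depend on $x$, so they can be used to detect large errors. This section identifies graphs in which the short cycles suffice for that purpose.

### A. Relationship with lattices

Let $H$ be a finite connected graph with arbitrarily oriented edges and two distinct marked nodes $v,w$. Fix an integer $\ell\ge3$. A simple cycle is *short* if it has at most $\ell$ edges. Two edges are *linked* if they lie on a common short cycle. A *patch* is a nonempty set of edges that is connected under this relation.

Let $L$ be the matrix that maps an edge function to its signed sums around the short cycles. We call $(H,v,w)$ *$(\ell,\Lambda)$-redundant* if:

- **(R1)** every edge function $\psi$ with $L\psi=0$ has the form $\nabla g$;
- **(R2)** for each $n$, there are at most $\Lambda^n$ patches of $n$ edges whose removal separates $v$ from $w$.

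**Lemma 1.** *For $d\ge2$ there is $\Lambda=\Lambda(d)$ such that every lattice box $\{-N,\dots,N\}^d$, marked at its center and at any other node, is $(4,\Lambda)$-redundant.*

The proof is in the Appendix. The main result of this section is the following.

**Theorem 2 (Estimation Without Moments).** *Assume (T), and fix $h,\ell,\Lambda$. There are a constant $C$ and a function $\beta$ with $\beta(t)\to0$ as $t\to\infty$, both depending only on $k,\Delta,h,\ell,\Lambda,F$, with the following property. If $H$ is a subgraph of $G^{(h)}$ and $(H,v,w)$ is $(\ell,\Lambda)$-redundant, then some estimator $\hat x_{v,w}$ satisfies*

$$\sup_x\mathbb P_x\big(\|\hat x_{v,w}-(x_v-x_w)\|>t\big)\le\frac{C\,R_H(v,w)}{t^2}+\beta(t)\qquad\text{for all }t>0 .$$

The coordinates can be estimated separately and combined by a union bound, so we take $k=1$ in the rest of this section.

### B. The estimator

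For each edge $b$ of $H$, fix a simple path $\gamma_b$ in $G$, of length at most $h$, between its endpoints. Signed sums of the measurements along these paths give an edge function $y=\nabla x+\xi$ on $H$, where

$$\mathbb P(|\xi_b|>s)\le q(s):=hF(s/h).$$

Since degrees are bounded, there is an integer $D\ge\ell$, depending only on $\Delta,h,\ell$, such that:

- each edge of $G$ lies on at most $D$ of the paths $\gamma_b$;
- each of these paths shares an edge with fewer than $D$ others;
- each edge of $H$ lies on at most $D$ short cycles and is linked to at most $D$ edges.

Encoding a patch by a walk around a spanning tree shows that at most $D^{2n}$ patches of $n$ edges contain a given edge. Put

$$\rho=\min\Big\{\frac1{16D^4},\frac1{4\Lambda}\Big\},$$

and use (T) to choose $M>0$ with $q(M)\le\rho^{3D}$.

A *correction* for $\xi$ is an edge function $\Phi$ with

$$\|L(\xi-\Phi)\|_\infty\le\ell M .$$

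This condition can be checked from the data, because $L\xi=Ly$.

Number the edges $1,2,\dots$ and give the $i$th edge weight $1+2^{-i}$. Distinct edge sets then have distinct weights, and the integer part of the weight of a set is its size. The *cost* of $\Phi$ is the pair

$$\big(\text{weight of }\operatorname{supp}\Phi,\ \|\Phi\|_2^2\big),$$

ordered lexicographically. It is additive over edges.

There is a unique correction of least cost. Indeed, $\xi$ is itself a correction, the optimal support is unique, and the corrections supported in it form a closed convex set. From now on $\Phi$ denotes this optimal correction. It is a semialgebraic, hence measurable, function of $Ly$.

Let $\theta$ be the unit current from $v$ to $w$ in $H$. It satisfies

$$\langle\theta,\nabla g\rangle=g_v-g_w,\qquad\|\theta\|_2^2=R_H(v,w),\qquad\|\theta\|_\infty\le1 .$$

Set $T=\langle\theta,\xi-\Phi\rangle$. The law of $T$ does not depend on $x$, so we may fix a median $\operatorname{med}T$ and define

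$$\hat x_{v,w}=\langle\theta,y-\Phi\rangle-\operatorname{med}T. \tag{3}$$

The error of this estimator is $T-\operatorname{med}T$.

**Remark 1.** The optimal correction is an odd function of $\xi$. For symmetric noise we may therefore take $\operatorname{med}T=0$, and (3) then needs no knowledge of the noise beyond the threshold $M$.

### C. The influence of one measurement

The corrected noise $\xi-\Phi$ may still be very large, because cycle sums cannot detect gradients. However, a gradient supported on a patch contributes nothing to $T$ unless the patch separates $v$ from $w$. The next two lemmas make this quantitative. We write $\psi_K$ for the function that equals $\psi$ on $K$ and vanishes elsewhere.

**Lemma 2.** *If $\psi$ is supported in a set $K$ of $n$ edges, there is $\tilde\psi$ supported in $K$ with $L\tilde\psi=L\psi$ and $\|\tilde\psi\|_2\le(2D)^n\|L\psi\|_\infty$.*

The proof is in the Appendix.

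Now let $\xi$ and $\xi'$ agree outside a set $J$ of at most $D$ edges, and let $\Phi$ and $\Phi'$ be their optimal corrections. Define

$$B=\{b:|\xi_b|>M\},\qquad A=B\cup J\cup\operatorname{supp}\Phi\cup\operatorname{supp}\Phi',$$

$$\psi=(\xi-\Phi)-(\xi'-\Phi').$$

Then $\psi$ vanishes outside $A$, and $A$ is the disjoint union of its maximal patches.

**Lemma 3 (Locality).** *Let $K$ be a maximal patch of $A$, with $n$ edges.*

1. *If $K\cap J=\emptyset$, then $\psi_K=0$.*
2. *$n\le3|K\cap B|+2D$.*
3. *If $K$ does not separate $v$ from $w$, then $|\langle\theta,\psi_K\rangle|\le2\ell M(2D)^n\|\theta_K\|_2$.*
4. *In every case $|\langle\theta,\psi_K\rangle|\le\lambda_nX_K$, where $\lambda_n=6\ell n(2D)^n$ and $X_K=\max\{M,\|\xi_K\|_\infty,\|\xi'_K\|_\infty\}$.*

*Proof.* By maximality, each edge of a short cycle that meets $K$ lies either in $K$ or outside $A$. Outside $A$ we have $\xi=\xi'$, $|\xi|\le M$, and $\Phi=\Phi'=0$. We use this observation in all four parts.

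1\) If $K\cap J=\emptyset$, exchanging $\Phi_K$ with $\Phi'_K$ gives new corrections for $\xi$ and for $\xi'$. By optimality, $\Phi_K$ and $\Phi'_K$ have the same cost, and by uniqueness they are equal. Since also $\xi_K=\xi'_K$, we get $\psi_K=0$.

2\) Replace $\Phi_K$ by $\xi_{K\cap B}$. On each short cycle meeting $K$, every entry of the corrected noise then has modulus at most $M$. The result is therefore a correction, and optimality gives $|\operatorname{supp}\Phi_K|\le|K\cap B|$. The same argument for $\xi'$ gives $|\operatorname{supp}\Phi'_K|\le|K\cap B|+D$. The claim follows from $K\subset A$.

3\) Since $\Phi$ and $\Phi'$ are corrections, $\|L\psi_K\|_\infty\le2\ell M$. Apply Lemma 2 to $\psi_K$. By (R1), $\psi_K-\tilde\psi=\nabla g$ for some $g$, and $\nabla g$ vanishes outside $K$. Some path from $v$ to $w$ avoids $K$, so $g_v=g_w$. Hence $\langle\theta,\psi_K\rangle=\langle\theta_K,\tilde\psi\rangle$, and the Cauchy–Schwarz inequality gives the claim.

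4\) We have $\|L\Phi_K\|_\infty\le2\ell X_K$. Lemma 2, applied on $\operatorname{supp}\Phi_K$, and the optimality of $\Phi$ give $\|\Phi_K\|_2\le2\ell(2D)^nX_K$. The same bound holds for $\Phi'_K$. Therefore

$$|\langle\theta,\psi_K\rangle|\le\|\psi_K\|_1\le2nX_K+4\ell\sqrt n\,(2D)^nX_K\le\lambda_nX_K.\qquad\blacksquare$$

*Proof of Theorem 2.* The variable $T$ depends on finitely many independent errors. Let $T^e$ be its value when $\epsilon_e$ is replaced by an independent copy. The Efron–Stein inequality [18] states that

$$\operatorname{Var}\varphi(T)\le\tfrac12\sum_e\mathbb E\big(\varphi(T)-\varphi(T^e)\big)^2$$

for bounded $\varphi$. Take $\varphi(r)=\min\{1,(r-\operatorname{med}T)_+/t\}$. Then

$$\operatorname{Var}\varphi(T)\ge\mathbb P(\varphi(T)=0)\,\mathbb P(\varphi(T)=1)\ge\tfrac12\,\mathbb P(T-\operatorname{med}T\ge t).$$

Treating the lower tail in the same way, we obtain

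$$\mathbb P(|T-\operatorname{med}T|\ge t)\le2\sum_e\mathbb E\min\{1,(T-T^e)^2/t^2\}. \tag{4}$$

For each $e$, apply Lemma 3 with $\xi'$ the resampled noise and $J=J_e:=\{b:e\in\gamma_b\}$. By part 1, $T-T^e$ is the sum of $\langle\theta,\psi_K\rangle$ over the maximal patches that meet $J_e$, of which there are at most $D$. A fixed patch $K$ meets $J_e$ for at most $h|K|$ edges $e$. Hence the right side of (4) is at most

$$2Dh\sum_K|K|\,a_K, \tag{5}$$

where the sum runs over all patches of $H$ and

$$a_K=\max_e\mathbb E\Big[\mathbf 1\{K\text{ is a maximal patch of }A\}\,\min\{1,\langle\theta,\psi_K\rangle^2/t^2\}\Big].$$

Fix $K$ with $n$ edges. We claim that

$$\mathbb P\big(n\le3|K\cap B|+2D\big)\le\rho^{-2D}(2\rho)^n. \tag{6}$$

This is trivial for $n\le2D$. Otherwise, consider any of the at most $2^n$ subsets of $K$ with at least $(n-2D)/3$ edges. A greedy choice finds at least $(n-2D)/(3D)$ of its edges whose paths $\gamma_b$ are edge-disjoint. Their errors are independent, so the subset lies in $B$ with probability at most $q(M)^{(n-2D)/(3D)}\le\rho^{n-2D}$. A union bound proves (6). By part 2 of Lemma 3, (6) also bounds the probability that $K$ is a maximal patch of $A$.

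For the patches that do not separate $v$ from $w$, we combine (6) with part 3 and the bound $\sum_{|K|=n}\|\theta_K\|_2^2\le D^{2n}R_H(v,w)$. Their contribution to (5) is at most

$$\frac{8Dh\,\ell^2M^2R_H(v,w)}{\rho^{2D}\,t^2}\sum_{n\ge1}n\,(8\rho D^4)^n\le\frac{C\,R_H(v,w)}{t^2}.$$

For the separating patches, let $t\ge M^2$, so that $\mathbb P(X_K>\sqrt t)\le2nq(\sqrt t)$. By part 4, (6), and (R2), their contribution is at most

$$\beta(t):=2Dh\sum_{n\ge1}n\Lambda^n\min\Big\{\rho^{-2D}(2\rho)^n,\ \frac{\lambda_n^2}{t}+2nq(\sqrt t)\Big\}.$$

Since $2\rho\Lambda\le1/2$, dominated convergence gives $\beta(t)\to0$. For $t<M^2$ set $\beta(t)=1$. $\blacksquare$

## IV. Percolation Analogy

In *$p$-percolation*, each edge of $G$ is open independently with probability $p$. Write $u\leftrightarrow o$ if an open path joins $u$ to $o$. Let $\mathcal C_v$ be the set of nodes joined to $v$ by open paths, and put

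$$\chi(p)=\sup_v\mathbb E_p|\mathcal C_v|^2 .$$

**Theorem 3 (Resistance Bound for All Estimators).** *Let $\delta>0$ and $\kappa(\delta)\le p\le1$. For every $u\ne o$, every estimator, every unit vector $a$, and every $t>0$,*

$$\inf_x\mathbb P_x\big(|a^\top(\hat x_u-x_u)|\le t\big)\le\left(\mathbb P_p(u\leftrightarrow o)+\frac{250\,\chi(p)\,t^2}{\delta^2R(u,o)}\right)^{1/2}.$$

The noise has no smoothness that we can use, so we put a small smooth random perturbation on the unknowns instead. At the scale of this perturbation, a noisy measurement is no more informative than an exact one that is available only with probability $p$.

### A. Comparison with erased measurements

For a bounded random variable $S$ and an observation $W$, let $\Psi(W)=\mathbb E\big[\mathbb E[S\mid W]^2\big]$.

**Lemma 4.** *Let $E'\subset E$ be finite. Let $Z_e$, $e\in E'$, be real random variables, each confined to a fixed interval of length $\delta$, with $(S,Z)$ independent of the noise. Put $Y_e=aZ_e+\epsilon_e$, where $\|a\|=1$. If $\kappa(\delta)\le p\le 1$ and $\omega$ is the set of open edges in an independent $p$-percolation on $E'$, then*

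$$\Psi\big((Y_e)_{e\in E'}\big)\le\mathbb E_p\,\Psi\big((Z_e)_{e\in\omega}\big).$$

This is a quadratic version of the channel comparison in [10], combined with the classical bound of contraction coefficients by total variation [19]. The Appendix gives a direct proof.

### B. Perturbation along the voltage

Write $R=R(u,o)$. There is $\tau:V\to[0,1]$ with

$$\tau_o=0,\qquad\tau_u=1,\qquad\sum_e(\nabla_e\tau)^2\le1/R .$$

In a finite graph, $\tau$ is the voltage. In an infinite graph, take a pointwise subsequential limit of the voltages along an exhaustion and apply Fatou's lemma.

Put $\sigma=\delta/5$ and $U_u=U_o=0$. At all other nodes, let the $U_v$ be independent of each other and of the noise, with density

$$\phi(z)=\sigma^{-1}\cos^2\Big(\frac{\pi z}{2\sigma}\Big),\qquad|z|\le\sigma .$$

Let $Q_r$ be the law of $\zeta$ when $x=a(U+r\tau)$. Under this law, $a^\top x_u=r$.

**Lemma 5.** *If $\kappa(\delta)\le p\le1$, then for all $r\in\mathbb R$ and $s>0$,*

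$$\mathrm{TV}(Q_r,Q_{r+s})^2\le\mathbb P_p(u\leftrightarrow o)+\frac{\pi^2\chi(p)\,s^2}{4\sigma^2R}.$$

*Proof.* Translating the data by $-ra\nabla\tau$ reduces the claim to $r=0$. We may assume $s\le\sigma\sqrt R$, since otherwise the right side exceeds $1$. Then $|s\nabla_e\tau|\le\sigma$ for all $e$.

Let $S$ be an independent uniform sign, and set

$$Z_e=\nabla_e\big(U+\mathbf 1\{S=1\}\,s\tau\big).$$

Each $Z_e$ lies in a fixed interval of length $5\sigma=\delta$. The data $Y=aZ+\epsilon$ have law $Q_s$ if $S=1$ and law $Q_0$ otherwise. Hence

$$\mathrm{TV}(Q_0,Q_s)^2=\big(\mathbb E\,|\mathbb E[S\mid Y]|\big)^2\le\Psi(Y).$$

By martingale convergence and Lemma 4, it suffices to bound $\mathbb E_p\Psi((Z_e)_{e\in\omega})$ uniformly over finite sets $E'$.

Fix $\omega\subset E'$. If it joins $u$ to $o$, use $\Psi\le1$. Otherwise choose a root in each component of $(V,\omega)$, taking $u$ and $o$ as the roots of their components. Define

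$$g_v=s\,(\tau_v-\tau_{\mathrm{root}(v)}).$$

The function $g$ has finite support, vanishes at $u$ and $o$, and satisfies $\nabla g=s\nabla\tau$ on $\omega$. Thus $(Z_e)_{e\in\omega}$ is a function of finitely many coordinates of $U+\mathbf 1\{S=1\}g$, other than those at $u$ and $o$.

Let $f_+$ and $f_-$ be the joint densities of these coordinates given $S=1$ and $S=-1$. Then

$$\Psi\big((Z_e)_{e\in\omega}\big)\le\frac12\int\frac{(f_+-f_-)^2}{f_++f_-}\le\int\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le\frac{\pi^2}{4\sigma^2}\sum_vg_v^2 .$$

The last step uses the subadditivity of the squared Hellinger distance over product measures, together with

$$\big\|\sqrt\phi(\cdot-z)-\sqrt\phi\big\|_2\le|z|\,\big\|(\sqrt\phi)'\big\|_2=\frac{\pi|z|}{2\sigma}.$$

In a component $\mathcal C$, the Cauchy–Schwarz inequality along paths to the root gives

$$\sum_{v\in\mathcal C}g_v^2\le s^2|\mathcal C|^2\sum_{e\text{ open in }\mathcal C}(\nabla_e\tau)^2 .$$

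Sum over the components and average over $\omega$. Each $(\nabla_e\tau)^2$ receives a coefficient of at most $s^2\chi(p)$, so the total is at most $s^2\chi(p)/R$. $\blacksquare$

*Proof of Theorem 3.* Let $q_*$ be the infimum in the statement. Fix $s>2t$ and put $A_j=\{a^\top\hat x_u\le js+t\}$. The event $\{|a^\top\hat x_u-js|\le t\}$ is contained in $A_j\setminus A_{j-1}$, so

$$q_*\le Q_{js}(A_j)-Q_{(j-1)s}(A_{j-1})+\mathrm{TV}(Q_{(j-1)s},Q_{js}).$$

Average over $j=1,\dots,n$. The differences telescope, and letting $n\to\infty$ gives

$$q_*\le\sup_r\mathrm{TV}(Q_r,Q_{r+s}). \tag{7}$$

Now apply Lemma 5, let $s\downarrow2t$, and use $25\pi^2<250$. $\blacksquare$

## V. Proof of Theorem 1

*[Upper bounds.]* Let $f$ be a dense drawing in $\mathbb R^d$ with $d\in\{2,3\}$, and take $\eta,u',o',h,c$ from Fact 2. Write

$$x_u=(x_u-x_{\eta(u')})+(x_{\eta(u')}-x_{\eta(o')})+(x_{\eta(o')}-x_o).$$

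Estimate the first and last terms by summing measurements along paths of length at most $c$. Their combined error exceeds $t$ with probability at most $2cF(t/(2c))$.

If $u'=o'$, the middle term vanishes. Otherwise let $H$ be the image under $\eta$ of a lattice box centered at $o'$ and containing $u'$. Take the box so large that

$$R_H:=R_H(\eta(u'),\eta(o'))\le R_{\mathbb Z^d}(u',o')+1 .$$

By Lemma 1, Theorem 2 applies to the middle term, with $C$ and $\beta$ independent of $u$. The resulting estimator satisfies

$$\sup_x\mathbb P_x(\|\hat x_u-x_u\|>2t)\le\frac{CR_H}{t^2}+\beta(t)+2cF\Big(\frac t{2c}\Big).$$

Choose $t_0$ so that the last two terms sum to at most $\alpha/2$ for all $t\ge t_0$. Then

$$\mathcal M_\alpha(u)\le4\max\{t_0^2,\ 2CR_H/\alpha\}.$$

By Fact 1 for the lattice and the distance bound in Fact 2, this is $O(\log d_f(u,o))$ for $d=2$ and $O(1)$ for $d=3$.

For $d=1$, subtract the noise means from the measurements and pair the result with the unit current in a large finite subgraph. When the second moments are bounded, this estimator has mean squared error $O(R(u,o))$. Markov's inequality and Fact 1 give the claim.

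*[Lower bounds.]* Suppose $\Delta p\le1/2$. The size of $\mathcal C_v$ is stochastically dominated by the total progeny of a branching process with $\mathrm{Binomial}(\Delta,p)$ offspring. This progeny has mean $(1-\Delta p)^{-1}$ and variance at most $\Delta p\,(1-\Delta p)^{-3}$. Also, $u\leftrightarrow o$ requires an open edge at $u$. Therefore

$$\chi(p)\le(1-\Delta p)^{-3}\le8,\qquad\mathbb P_p(u\leftrightarrow o)\le\Delta p. \tag{8}$$

Take $p=(1-\alpha)^2/(2\Delta)$, and use (C) to choose $\delta>0$ with $\kappa(\delta)\le p$. If an estimator has error at most $t$ with probability at least $1-\alpha$ for every $x$, then Theorem 3 gives

$$(1-\alpha)^2\le\frac{(1-\alpha)^2}2+\frac{2000\,t^2}{\delta^2R(u,o)}.$$

This proves (2) with $c_0=(1-\alpha)^2\delta^2/4000$. The lower bounds in Table I follow from Fact 1. $\blacksquare$

*Proof of Corollary 1.* We may assume $\|a\|=1$. Take $p=1/(8\Delta)$, choose $\delta>0$ with $\kappa(\delta)\le p$, and set $t^2=\delta^2R(u,o)/16000$. By (8), the bound in Theorem 3 is at most $1/2$. The worst-case mean squared error in direction $a$ is therefore at least $t^2/2$. On the other hand, pairing the measurements with unit currents in finite subgraphs gives linear unbiased estimators, and hence $\Sigma_{u,o}\le R(u,o)P_{\max}$. $\blacksquare$

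## VI. Checking the Conditions on the Noise

For identically distributed errors, (T) always holds, and (C) holds whenever there is a density. Theorem 3 does not require (C), so it also applies to some laws with a singular part. On the square lattice it gives the exact threshold.

**Proposition 1.** *Let the errors be identically distributed, let $o$ be the origin, and let $\alpha\in(0,1)$.*

1. *On $\mathbb Z^2$, if the part of the noise law that is singular to Lebesgue measure has mass $m<1/2$, then $\mathcal M_\alpha(u)=\Theta(\log\|u\|)$ as $\|u\|\to\infty$.*
2. *On $\mathbb Z^2$, if the error is zero with probability $m\in(1/2,1)$ and standard Gaussian otherwise, then $\mathcal M_\alpha(u)=O(1)$. The BLUE error covariance is nevertheless of order $\log\|u\|$.*
3. *On $\mathbb Z$, with $k=1$ and standard Cauchy noise, $\mathcal M_\alpha(u)=\Omega(u^2)$.*

The proof is in the Appendix. Part 2 shows that (C) cannot simply be deleted from Theorem 1, even when the covariances are bounded above and below. Part 3 shows the same for the moment condition in the first row of Table I.

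**Remark 2 (angular measurements).** Lemma 5 also removes the smoothness and positivity conditions from the impossibility theorem of [7] for angles on $\mathbb Z^2$.

Let the $x_v$ be independent uniform angles. Suppose that the measurements are known modulo $2\pi$ and that the errors have any common density, which we lift to $[0,2\pi)$. Adding $U+s\tau$ to the angles preserves their law and increases $x_u-x_o$ by $s$. Hence the angular error $W$ of any estimator of $x_u-x_o$ satisfies

$$\mathrm{TV}(W,W+s)\le\mathrm{TV}(Q_0,Q_s).$$

Apply Lemma 5 with $p=1/8$ and average over $s\in[0,2\pi]$. It follows that $W$ is within $O(1/\sqrt{\log\|u-o\|})$ of the uniform law in total variation.

## VII. Summary and Future Work

The scaling laws found in [1] for the BLUE are properties of the estimation problem itself. For independent errors with any common density, no estimator improves on the effective resistance by more than a constant factor. In graphs that are dense in two or three dimensions, the logarithmic and bounded rates are attained without any assumption on the tails.

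Several questions remain. Our constants are not sharp, and we do not know whether $\mathcal M_\alpha(u)/\log\|u\|$ converges on $\mathbb Z^2$ for every density. The estimator (3) involves a combinatorial minimization, and an efficient distributed substitute would be useful. Proposition 1 leaves the critical mass $m=1/2$ undecided. Finally, it would be interesting to remove the short-cycle condition (R1) from Theorem 2.

## References

[1] P. Barooah and J. P. Hespanha, "Error scaling laws for linear optimal estimation from relative measurements," *IEEE Trans. Inf. Theory*, vol. 55, pp. 5661–5673, 2009.

[2] P. Barooah and J. P. Hespanha, "Estimation from relative measurements: Electrical analogy and large graphs," *IEEE Trans. Signal Process.*, vol. 56, 2008.

[3] S. D. Howard, D. Cochran, W. Moran, and F. R. Cohen, "Estimation and registration on graphs," arXiv:1010.2983.

[4] N. Boumal, A. Singer, P.-A. Absil, and V. D. Blondel, "Cramér–Rao bounds for synchronization of rotations," arXiv:1211.1621.

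[5] J. M. Hendrickx, A. Olshevsky, and V. Saligrama, "Graph resistance and learning from pairwise comparisons," arXiv:1902.00141.

[6] Y. Chen, X. Xi, and C. L. Yu, "Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows," arXiv:2409.03980.

[7] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, "Group synchronization on grids," arXiv:1706.08561.

[8] C. Ravazzi, N. P. K. Chan, and P. Frasca, "Distributed estimation from relative measurements of heterogeneous and uncertain quality," arXiv:1710.08632.

[9] G. Lerman and Y. Shi, "Robust group synchronization via cycle-edge message passing," arXiv:1912.11347.

[10] Y. Polyanskiy and Y. Wu, "Application of information-percolation method to reconstruction problems on graphs," arXiv:1806.04195.

[11] E. Abbe and E. Boix, "An information-percolation bound for spin synchronization on general graphs," arXiv:1806.03227.

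[12] D. Ioffe, S. Shlosman, and Y. Velenik, "2D models of statistical physics with continuous symmetry: The case of singular interactions," *Comm. Math. Phys.*, vol. 226, 2002.

[13] T. Richthammer, "Translation-invariance of two-dimensional Gibbsian point processes," *Comm. Math. Phys.*, vol. 274, 2007.

[14] P. Miłoś and R. Peled, "Delocalization of two-dimensional random surfaces with hard-core constraints," arXiv:1404.5895.

[15] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, "Topological quantum memory," *J. Math. Phys.*, vol. 43, 2002.

[16] A. A. Kovalev and L. P. Pryadko, "Fault tolerance of quantum low-density parity check codes with sublinear distance scaling," *Phys. Rev. A*, vol. 87, 2013.

[17] R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge Univ. Press, 2016.

[18] J. M. Steele, "An Efron–Stein inequality for nonsymmetric statistics," *Ann. Statist.*, vol. 14, 1986.

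[19] J. E. Cohen, Y. Iwasa, G. Rautu, M. B. Ruskai, E. Seneta, and G. Zbaganu, "Relative entropy under mappings by stochastic matrices," *Linear Algebra Appl.*, vol. 179, 1993.

[20] G. Grimmett, *Percolation*, 2nd ed. Springer, 1999.

## Appendix: Technical Proofs

*Proof of Lemma 1.* Let $\Gamma$ be the box. Its short cycles are the unit squares. These generate its cycle space, which gives (R1).

Let $K$ be a patch of $n$ edges, and let $z$ be an endpoint of one of them. All endpoints of edges of $K$ lie within $\ell^\infty$ distance $n$ of $z$. Put

$$\Gamma'=\{y\in\Gamma:\|y-z\|_\infty\le n+1\},\qquad\partial\Gamma'=\{y\in\Gamma:\|y-z\|_\infty=n+1\}.$$

Suppose that neither marked node lies in $\Gamma'$. One of them is the origin, so $n+1<\|z\|_\infty\le N$. For each coordinate $i$, at least one of the two sets $\{y\in\Gamma':y_i=z_i\pm(n+1)\}$ is then a nonempty face of the rectangular box $\Gamma'$. The union of these faces is $\partial\Gamma'$. Faces orthogonal to different axes intersect, and $d\ge2$, so $\partial\Gamma'$ is connected.

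Take any path between the marked nodes. If it meets $\Gamma'$, replace the part between its first and last visits by a path in $\partial\Gamma'$. The new path avoids $K$, so $K$ does not separate the marked nodes.

A separating patch of $n$ edges therefore has an endpoint within distance $n+1$ of a marked node. Each edge is linked to at most $6d$ edges, so there are at most $4d(2n+3)^d(6d)^{2n}$ such patches. This is at most $\Lambda^n$ for a suitable $\Lambda(d)$. $\blacksquare$

*Proof of Lemma 2.* Let $L_K$ consist of the columns of $L$ indexed by $K$, and let $\tilde\psi$ be the orthogonal projection of $\psi$ onto $(\ker L_K)^\perp$ in $\mathbb R^K$. Then $L\tilde\psi=L\psi$.

The entries of $L_K$ lie in $\{0,\pm1\}$, with at most $\ell$ nonzero entries in each row and at most $D$ in each column. Hence $L_K^\top L_K$ is a positive semidefinite integer matrix of norm at most $D^2$. The product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, so it is at least $1$. Each nonzero eigenvalue is therefore at least $D^{-2(n-1)}$. Since at most $nD$ short cycles meet $K$,

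$$\|\tilde\psi\|_2\le D^{n-1}\|L\psi\|_2\le D^{n-1}\sqrt{nD}\,\|L\psi\|_\infty\le(2D)^n\|L\psi\|_\infty.\qquad\blacksquare$$

*Proof of Lemma 4.* First consider a single edge, with input $Z$ and output $Y$. On square-integrable functions of $Z$, define

$$\mathcal Af=\mathbb E\big[\,\mathbb E[f(Z)\mid Y]\ \big|\ Z\,\big].$$

This operator is self-adjoint and positive semidefinite, and it preserves means.

Suppose that $f$ takes values in an interval of length $l$. Then $\mathbb E[f(Z)\mid Y]=g(Y)$ for a function $g$ with values in the same interval, and $\mathcal Af(z)=\mathbb E\,g(az+\epsilon_e)$. Since $\kappa(\delta)\le p$, the oscillation of $\mathcal Af$ over the range of $Z$ is at most $pl$.

If also $\mathbb Ef=0$ and $\|f\|_2=1$, iteration gives $\|\mathcal A^nf\|_\infty\le p^nl$. Jensen's inequality for the spectral measure of $f$ then yields

$$\langle f,\mathcal Af\rangle^n\le\langle f,\mathcal A^nf\rangle\le p^nl .$$

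Letting $n\to\infty$, we get $\langle f,\mathcal Af\rangle\le p$. By scaling, $\operatorname{Var}\mathbb E[f(Z)\mid Y]\le p\operatorname{Var}f(Z)$ for every bounded $f$. Take $f(Z)=\mathbb E[S\mid Z]$. Since the noise is independent of $(S,Z)$,

$$\operatorname{Var}\mathbb E[S\mid Y]\le p\operatorname{Var}\mathbb E[S\mid Z].$$

Now let $W$ be any collection of inputs and outputs of edges other than $e$. Given $W$, the error $\epsilon_e$ keeps its law and is still independent of $(S,Z_e)$. Applying the last inequality conditionally on $W$ and averaging, we obtain

$$\Psi(W,Y_e)\le p\,\Psi(W,Z_e)+(1-p)\,\Psi(W).$$

The lemma follows by applying this to each edge of $E'$ in turn. $\blacksquare$

*Proof of Proposition 1.* We use the following standard facts about bond percolation on $\mathbb Z^2$ [20, Chs. 6, 7, 11].

- For $p<1/2$, the size of the cluster of the origin has an exponential tail.
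- For $p>1/2$, a boundary node of a half-plane has positive probability of being joined to infinity within that half-plane.
- For $p>1/2$, almost surely every finite set is surrounded by an open cycle.

1\) The absolutely continuous part of the noise law is continuous under translation, so $\limsup_{\delta\to0}\kappa(\delta)\le m$. Choose $p\in(m,1/2)$ and $\delta>0$ with $\kappa(\delta)\le p$. Then $\chi(p)<\infty$, and $\mathbb P_p(u\leftrightarrow o)\le(1-\alpha)^2/2$ for all distant $u$. Theorem 3 and Fact 1 give the lower bound. The upper bound follows from Theorem 1.

2\) Call an edge open if its error is zero. Almost surely, the signed sum of the measurements around a simple cycle vanishes exactly when all its edges are open. The data therefore determine the graph $\omega^\circ$ formed by the edges that lie on open cycles.

Using two disjoint half-planes and an edge between them, we see that a doubly infinite self-avoiding open path exists with positive probability. By ergodicity it exists almost surely. Every edge of such a path belongs to $\omega^\circ$: follow the path in both directions until it first meets a surrounding open cycle, and close it along that cycle. Thus $\omega^\circ$ has an infinite component. This component is unique, since a large surrounding open cycle would join any two.

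Let $r_v$ be the distance from $v$ to this component, and let $N_v$ be the sum of $\|\epsilon_e\|$ over the edges within distance $r_v$ of $v$. Then $N_v$ is finite almost surely, and its law does not depend on $v$.

Estimate $x_u$ by summing the measurements along a walk in three parts: a shortest path from $u$ to the component, a path inside it, and a shortest path from it to $o$. The middle part is free of error, so the total error is at most $N_u+N_o$. Hence $\mathcal M_\alpha(u)=O(1)$. The noise covariance is $(1-m)I$, so the claim about the BLUE follows from Fact 1.

3\) By symmetry, take $u=n>0$. Let $\epsilon_j$ be the error on the edge $(j,j-1)$. Put $x_j=0$ for $j\le0$ and $x_j=r$ for $j\ge n$, and let $x_1,\dots,x_{n-1}$ be independent and uniform on $[-N,N]$. In this proof, $Q_r$ denotes the resulting law of the data.

Only the $n$ edges between $0$ and $n$ carry information about $r$. Their measurements are equivalent to the partial sums $x_j+\epsilon_1+\dots+\epsilon_j$, $1\le j\le n$. Conditioning on the noise shows that, as $N\to\infty$, the joint law of these sums is within $o(1)$ in total variation of the law of

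$$(x_1,\dots,x_{n-1},\ r+\epsilon_1+\dots+\epsilon_n),$$

uniformly in $r$. The last coordinate is independent of the others and has a unimodal density with maximum $1/(\pi n)$. Hence $\mathrm{TV}(Q_r,Q_{r+s})\le s/(\pi n)+o(1)$.

The argument leading to (7) applies to this family. Letting $N\to\infty$ and $s\downarrow2t$, we find that any estimator with error at most $t$ at confidence $1-\alpha$ must satisfy $1-\alpha\le2t/(\pi n)$. Therefore $\mathcal M_\alpha(n)\ge\big(\pi(1-\alpha)n/2\big)^2$. $\blacksquare$
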